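# Optimal convergence rates for the sparse moment–SOS hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case error of the correlatively sparse moment–SOS hierarchy at order $r$. It is $\Theta(r^{-2})$ on the box, $\Theta(r^{-1})$ under the linear independence constraint qualification, and $\Theta(r^{-1/L})$ for constraints with integer Łojasiewicz exponent $L$. We also find the exact rate, including logarithms, in terms of the geometry of the local feasible sets alone. Earlier exponents tended to zero with the clique size. Ours do not depend on it. The proof rounds pseudo-moments to a probability measure whose density is a ratio of products of kernel polynomials along a junction tree.

## 1. Introduction

### 1.1 The problem

Let the *cliques* $I_1,\dots,I_\ell$ cover $\{1,\dots,n\}$. Put $w=\max_k|I_k|$ and $J_k=I_k\cap(I_1\cup\dots\cup I_{k-1})$. We assume the *running intersection property*: for $k\ge2$, the set $J_k$ lies in some $I_j$ with $j<k$.

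Each clique has a finite set of constraints $G_k\subset\mathbb R[x_{I_k}]$. Put
$$S_k=\{x\in\mathbb R^{I_k}: g(x)\ge0\ \ \forall g\in G_k\},\qquad S=\{x\in\mathbb R^n:x_{I_k}\in S_k\ \ \forall k\}.$$
Let $Q_k(r)$ be the cone of polynomials $\sigma_0+\sum_{g\in G_k}\sigma_gg$, where the $\sigma$'s are sums of squares (SOS) in $x_{I_k}$ and every term has degree at most $2r$. We always assume that $S\neq\emptyset$ and that each clique is *Archimedean*: $B^2-|x_{I_k}|^2\in Q_k(r_0)$ for some $B>0$ and $r_0\geq 1$.

Let $f\in\sum_k\mathbb R[x_{I_k}]$ and $f_{\min}=\min_Sf$. The sparse Putinar hierarchy of Waki, Kim, Kojima and Muramatsu [14] has error
$$e_r=\inf\{\varepsilon: f-f_{\min}+\varepsilon\in Q_1(r)+\dots+Q_\ell(r)\}.$$
The sparse Schmüdgen hierarchy replaces each $G_k$ by the set of all products of its distinct elements. Its error $\hat e_r$ satisfies $0\le\hat e_r\le e_r$. Lasserre [8] proved that $e_r\to0$; see also [6]. The problem is to determine how fast.

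We use three measures of regularity. Write $t_\pm=\max(\pm t,0)$ and $G=\bigcup_kG_k$.

* A number $L\ge1$ is a *Łojasiewicz exponent* if, on every compact set, $\operatorname{dist}(x,S)^L\le C\max_{g\in G}g(x)_-$ for some $C$. One always exists [4, Cor. 2.6.7].
* A number $\kappa\ge1$ is an *overlap exponent* if, on every compact set, $\operatorname{dist}(x,S)^\kappa\le C\max_k\operatorname{dist}(x_{I_k},S_k)$ for some $C$. This depends only on the sets $S_k$. Every Łojasiewicz exponent is an overlap exponent.
* *LICQ* holds if the gradients of the active constraints are linearly independent at each point of $S$, a pair $\pm g$ counting once. LICQ implies that $L=1$ is a Łojasiewicz exponent [1; 3, §2.4].

### 1.2 Previous results

The best sparse rates known to me are due to Korda, Magron and Ríos-Zertuche [7]. On the box $[-1,1]^n$ they prove
$$\hat e_r=O(r^{-2/(w+3)}).$$
For general constraints they give $e_r=O(r^{-c})$, where $c$ depends on $w$ and on Łojasiewicz exponents. Even when those exponents equal $1$, their $c$ is at most $3/(5w+26)$. (See also the remark after Example C.) Nie, Qu, Tang and Zhang [12] characterized finite convergence of the sparse hierarchy. I know of no earlier matching upper and lower rates.

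The dense case $\ell=1$ was recently settled by Blomenhofer et al. [3]. The worst-case rate is $r^{-4}$ on the box and under LICQ. In general it is $\log^4r/r^2$ for Putinar and $\log^2r/r^2$ for Schmüdgen. These results do not determine the sparse rates, which turn out to be slower in every case.

### 1.3 New results

**Theorem 1.** The worst-case errors of the sparse hierarchies are as follows.

| | Constraints | $e_r$ (Putinar) | $\hat e_r$ (Schmüdgen) |
|---|---|---|---|
| A | box: $G_k=\{1-x_i^2:i\in I_k\}$ | $r^{-2}$ | $r^{-2}$ |
| B | LICQ | $r^{-1}$ | $r^{-1}$ |
| C | Łojasiewicz exponent $L$ | $r^{-1/L}$ | $r^{-1/L}$ |
| D | overlap exponent $\kappa$ | $(\log^2r/r)^{1/\kappa}$ | $(\log r/r)^{1/\kappa}$ |

Precisely, every instance in a row has error at most a constant times the entry, for all large $r$. Conversely, for each entry, and all integers $L,\kappa\ge1$, some fixed instance in that row has error at least a positive constant times the entry, for all large $r$. These instances have two cliques and at most five variables.

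The upper bounds in row D use the dense theorems of [3], an announcement whose proofs are given in Lean. The other bounds do not use them.

The upper bounds come from a rounding theorem whose constants do not depend on $n$ or $\ell$. Call the constraints *normalized* if $1-x_i^2\in G_k$ whenever $i\in I_k$. Let $V_r=\sum_k\mathbb R[x_{I_k}]_{\le2r}$. A *pseudo-expectation of order $r$* is a linear functional $\Lambda$ on $V_r$ with $\Lambda(1)=1$ that is nonnegative on every $Q_k(r)$.

Let $T_j$ and $U_j$ be the Chebyshev polynomials of the first and second kind, and let $T_\alpha=\prod_iT_{\alpha_i}(x_i)$. For $p=\sum p_\alpha T_\alpha$ put $\|p\|=\sum|p_\alpha|$. This norm is submultiplicative and dominates the supremum norm on the box.

**Theorem 2.** Suppose the constraints are normalized and have degree at most $d$, where $d\ge2$. Let $r\ge6w+2d$ and
$$\tau=\frac{(w+21)(3w+d)^2}{r^2}.$$
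For every pseudo-expectation $\Lambda$ of order $r$ there is a probability measure $\nu$ on $[-1,1]^n$ such that:

(a) $\left|\int p\,d\nu-\Lambda(p)\right|\le d^2\tau\|p\|$ for all $p\in V_r$ of degree at most $d$;

(b) $\int (g_-)^2\,d\nu\le13d^2\tau\|g\|^2$ for all $g\in G$.

On the box, with $d=\max(2,\deg f)$ and $r\ge 6w+2d$, this gives
$$e_r\le d^2(w+21)(3w+d)^2\,\frac{\|f\|}{r^2}.\tag{1}$$
So accuracy $\varepsilon\|f\|$ needs semidefinite blocks of size $O_{w,d}(\varepsilon^{-w/2})$. The exponent obtained from [7] is $w(w+3)/2$.

### 1.4 Method and credit

The main idea comes from Lasserre and Slot [9], who study support inference. They truncate Christoffel–Darboux kernels by *coordinate-wise* degree, so that the kernels of product measures factor. They then combine low-dimensional kernel polynomials into a rational function, with cliques in the numerator and separators $J_k$ in the denominator.

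We apply this construction to pseudo-moments. A damped coordinate-wise kernel turns $\Lambda$ into polynomial densities on the cliques. Because the kernel factors, these densities agree *exactly* on the separators, so their junction-tree ratio is a probability density. This avoids the step in [6, 7] that splits $f$ into positive local polynomials of high degree.

Gluing of limit measures appears in [8]. Jackson kernels were used for this type of problem in [10, 7]. Comparing a quadratic module with the preordering of a larger box is an idea of Baldi and Slot [2]. The separator polynomials of Section 5 appear in [6, 12]. Section 6 adapts a constraint from an example in [3], together with the sign pattern of the Jacobi–Prestel example [13, Ex. 6.3.1].

We use the classical inequalities of Chebyshev, Markov, Bernstein and Jackson [5]. We also use the Markov–Lukács theorem [11]: a univariate polynomial of degree at most $2m$ that is nonnegative on $[-R,R]$ equals $\sigma_0+(R^2-x^2)\sigma_1$, with $\sigma_0,\sigma_1$ SOS and both terms of degree at most $2m$.

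## 2. Two algebraic lemmas

For the upper bounds we may assume that the constraints are normalized. Indeed, after scaling the variables by $B$, we have $1-x_i^2\in Q_k(r_0)$ for $i\in I_k$. Adding these constraints gives order-$r$ cones contained in the old cones $Q_k(r+r_0)$. It leaves the sets $S_k$ unchanged and keeps $L$ and $\kappa$ valid. We assume normalization in Sections 2–4.

**Lemma 3.**

(i) Let $H=\prod_{i\in I_k}h_i(x_i)$, where $|h_i|\le1$ on $[-1,1]$ and $\sum\deg h_i\le m$. Then $1-H^2$ and $1\pm H$ lie in $Q_k(m)$. In particular, $\|p\|\pm p\in Q_k(\deg p)$ for $p\in\mathbb R[x_{I_k}]$.

(ii) If $f\in V_r$, then $e_r\le\sup_\Lambda(f_{\min}-\Lambda(f))$, where $\Lambda$ ranges over pseudo-expectations of order $r$.

*Proof.* (i) By Markov–Lukács, $1-h_i^2\in Q_k(\deg h_i)$. Now use
$$1-H^2=\sum_i(1-h_i^2)\prod_{j<i}h_j^2,\qquad 2(1\pm H)=(1\pm H)^2+(1-H^2).$$

(ii) Let $M_r=\sum_kQ_k(r)$. Each monomial in $V_r$ is a product $HH'$ of monomials of degree at most $r$ in one clique, and
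$$2(1\pm HH')=(H\pm H')^2+(1-H^2)+(1-H'^2)\in M_r.$$
So a nonzero functional on $V_r$ that is nonnegative on $M_r$ is positive at $1$. If $\varepsilon<e_r$, separate $f-f_{\min}+\varepsilon$ from the convex cone $M_r$ and rescale the functional. This gives a pseudo-expectation with $\Lambda(f)-f_{\min}+\varepsilon\le0$. ∎

Quadratic modules need not be closed under multiplication. The next lemma shows that a shift of order $N^{-2}$ repairs this in degree $O(N)$.

**Lemma 4.** Let $a_1,\dots,a_m$ be polynomials, $N\ge1$ an integer, and $\delta\ge m/(8N^2)$. Then
$$\prod_{i=1}^m(a_i+\delta)=\sigma_0+\sum_i\sigma_ia_i+\sum_i\sigma_i'(1-a_i),$$
where all multipliers are SOS of degree at most $2N\sum_i\deg a_i$.

*Proof.* Put $\eta=1/(8N^2)$ and
$$c(t)=\eta\,T_N(1-2t)^2,\qquad b(t)=t+\delta+c(t).$$
For $t<0$, convexity of $T_N$ on $[1,\infty)$ gives $T_N(1-2t)\ge1+2N^2|t|$. Since $(1+z)^2\ge4z$, we get $c(t)\ge|t|$. Thus $t+c(t)\ge0$ on $\mathbb R$. So $c$, $t+c$ and $b$ are SOS of degree at most $2N$. Moreover,
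$$b-mc=(t+c)+(\delta-m\eta)+m(\eta-c),$$
$$\eta-c=4\eta\,U_{N-1}(1-2t)^2\left[(1-t)^2\,t+t^2\,(1-t)\right].$$
Hence $b-mc$ is a combination of $1,t,1-t$ with SOS multipliers of degree at most $2N$.

For $J\subseteq\{1,\dots,m\}$, let $\pi_J=\prod_{i\in J}c(a_i)\prod_{i\notin J}b(a_i)$, which is SOS. Since $a_i+\delta=b(a_i)-c(a_i)$,
$$\prod_i(a_i+\delta)=\sum_J(-1)^{|J|}\pi_J.$$
For $|J|$ odd, put $j=\max J$ and $J'=J\setminus\{j\}$. Then
$$\tfrac1m\pi_{J'}-\pi_J=\tfrac1m\,(b-mc)(a_j)\prod_{i\in J'}c(a_i)\prod_{i\notin J}b(a_i)$$
has the required form. Each even set occurs as $J'$ at most $m$ times. After subtracting all these differences from the alternating sum, what remains is a nonnegative combination of the $\pi_J$ with $|J|$ even. ∎

## 3. Proof of Theorem 2

Set
$$N=\Big\lfloor\frac r{6w+2d}\Big\rfloor,\qquad s=\Big\lfloor \frac r2\Big\rfloor,\qquad\delta=\frac{w+1}{8N^2},\qquad R=\sqrt{1+\delta}.$$
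Then $N\ge1$, $s\ge d$ and $s+N(3w+d)\le r$. Also $N\ge r/(12w+4d)$, so
$$\frac{\pi^2}{8N^2}+\frac\delta2\le\frac{w+21}{16N^2}\le\tau.\tag{2}$$

### Step 1. The kernel

Let $\beta_j=\sin\frac{(j+1)\pi}{2N+2}$. Define the Jackson (Fejér–Korovkin) kernel
$$F(\theta)=\frac{\big|\sum_{j=0}^{2N}\beta_je^{ij\theta}\big|^2}{\sum_{j=0}^{2N}\beta_j^2}=1+2\sum_{j=1}^{2N}\lambda_j\cos j\theta,$$
and put $\lambda_0=1$ and $\lambda_j=0$ for $j>2N$.

We have $\beta_{j-1}+\beta_{j+1}=2\beta_j\cos\frac\pi{2N+2}$ and $\beta_{-1}=\beta_{2N+1}=0$. Hence $\lambda_1=\cos\frac\pi{2N+2}$. The number $\lambda_j$ is the mean of $\cos j\theta$ under the probability density $F/2\pi$, and $1-\cos j\theta\le j^2(1-\cos\theta)$. Therefore
$$|\lambda_j|\le1,\qquad 1-\lambda_j\le\frac{j^2\pi^2}{8N^2}\qquad(j\ge0).$$

Let $\omega$ denote the measure $dy/(\pi\sqrt{1-y^2})$ on $[-1,1]$, and also its powers. Define the damped Christoffel–Darboux kernel
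$$K(x,y)=1+2\sum_{j=1}^{2N}\lambda_jT_j(x/R)T_j(y).$$
It is nonnegative on $[-R,R]\times[-1,1]$, because $2K(R\cos\phi,\cos\theta)=F(\phi-\theta)+F(\phi+\theta)$. By orthogonality,
$$\int K(x,y)T_j(y)\,d\omega(y)=h_j(x):=\lambda_jT_j(x/R),\qquad h_0=1.\tag{3}$$
Using $|T_j'|\le j^2$, $1-1/R\le\delta/2$ and (2), we get
$$|h_j|\le1,\qquad|h_j-T_j|\le j^2\tau\qquad\text{on }[-1,1].\tag{4}$$

For a subset $I$ of a clique, define
$$K_I(x,y)=\prod_{i\in I}K(x_i,y_i),\qquad q_I(y)=\Lambda\big(K_I(\cdot,y)\big).$$
The polynomial $q_I$ does not depend on which clique contains $I$. By (3), integrating out one variable gives
$$\int q_I\,d\omega(y_i)=q_{I\setminus\{i\}},\qquad q_\emptyset=1.\tag{5}$$

### Step 2. Positivity

Fix a clique $I=I_k$ and $y\in[-1,1]^I$. Write $\Lambda_y(p)=\Lambda(p\,K_I(\cdot,y))$. We claim that, for polynomials in $x_I$,
$$\Lambda_y(p^2)\ge0\quad\text{if }\deg p\le d,\tag{6}$$
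$$\Lambda_y(g+\delta)\ge0\quad\text{if }g\in Q_k(s),\ \deg g\le d,\ \|g\|\le1.\tag{7}$$

Apply Markov–Lukács on $[-R,R]$ to each factor of $K_I$. This gives
$$K_I(x,y)=\sum_{J\subseteq I}\sigma_J(x)\prod_{i\in J}(1-x_i^2+\delta),$$
with $\sigma_J$ SOS of degree at most $2Nw$.

For (7), apply Lemma 4 to $g$ and the polynomials $1-x_i^2$, $i\in J$. There are at most $w+1$ of them. Each such polynomial $a$ satisfies $a,1-a\in Q_k(s)$; for $1-g$ this is Lemma 3(i). Thus $(g+\delta)K_I$ is a combination of elements of $Q_k(s)$ with SOS multipliers of degree at most $2Nw+2N(2w+d)$. It lies in $Q_k(s+N(3w+d))\subseteq Q_k(r)$, which proves (7).

For (6), omit $g$ and multiply by $p^2$. The multipliers have degree at most $6Nw+2d\le2N(3w+d)$, so the same conclusion holds.

Taking $p=1$ in (6) and using (5), we see that every $q_I$ is a probability density with respect to $\omega$.

### Step 3. Gluing

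Define
$$d\nu(y)=\frac{\prod_{k=1}^\ell q_{I_k}(y_{I_k})}{\prod_{k=2}^\ell q_{J_k}(y_{J_k})}\,d\omega(y).\tag{8}$$
Each denominator is a nonzero polynomial that is nonnegative on the box, so it is positive almost everywhere. We claim that $\nu$ is a probability measure whose $I_k$-marginal has density $q_{I_k}$.

Let $\Gamma_k=\prod_{j\le k}q_{I_j}/q_{J_j}$, so $\Gamma_1=q_{I_1}$. Suppose that $\Gamma_{k-1}$ is a probability density with marginals $q_{I_j}$ for $j<k$.

The variables in $I_k\setminus J_k$ do not occur in $\Gamma_{k-1}$. By (5), integrating them out of $\Gamma_k$ leaves $\Gamma_{k-1}$. So the total mass and the earlier marginals are preserved.

By the running intersection property and (5), the $J_k$-marginal of $\Gamma_{k-1}$ is $q_{J_k}$. Hence the $I_k$-marginal of $\Gamma_k$ is $q_{I_k}$. The claim follows by induction.

### Step 4. Moments

Fix $I=I_k$. For $p\in\mathbb R[x_I]$, let $Ap(x)=\int K_I(x,y)p(y)\,d\omega(y)$. By Step 3, $\int p\,d\nu=\Lambda(Ap)$. By (3),
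$$AT_\alpha-T_\alpha=\sum_i(h_{\alpha_i}-T_{\alpha_i})(x_i)\prod_{j<i}h_{\alpha_j}(x_j)\prod_{j>i}T_{\alpha_j}(x_j).$$
Multiply by $T_\gamma$, with $\gamma$ supported in $I$. By (4), the $i$-th term becomes $\alpha_i^2\tau$ times a product as in Lemma 3(i), of degree at most $|\alpha|+|\gamma|$. If this degree is at most $r$, then $|\Lambda|\le1$ on that product. Since $\sum\alpha_i^2\le|\alpha|^2$, bilinearity gives, for $p,\tilde p\in\mathbb R[x_I]$,
$$\big|\Lambda\big(\tilde p\,(Ap-p)\big)\big|\le\tau(\deg p)^2\|p\|\|\tilde p\|\qquad(\deg p+\deg\tilde p\le r).\tag{9}$$
Every $T_\alpha$ in the expansion of an element of $V_r$ is supported in a clique. Applying (9) to each one, with $\tilde p=1$, proves (a).

### Step 5. Constraints

Let $p\in\mathbb R[x_I]$ have degree at most $d$. Expanding the square and using (9) twice gives
$$\int\Lambda_y\big((p-p(y))^2\big)d\omega(y)=\Lambda\big(A(p^2)-p^2\big)-2\Lambda\big(p(Ap-p)\big)\le6\tau(\deg p)^2\|p\|^2.\tag{10}$$

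Let $g\in G_k$, scaled so that $\|g\|=1$, and put $v(y)=(g(y)+\delta)_-$. If $v(y)>0$, then
$$(g-g(y))^2=(g+\delta)^2+2v(y)(g+\delta)+v(y)^2.$$
By (6) and (7), $\Lambda_y((g-g(y))^2)\ge v(y)^2q_I(y)$. If $v(y)=0$, the same inequality follows from (6). Integrating and using (10) gives $\int v^2d\nu\le6d^2\tau$.

On the box, $g_-\le v+\min(\delta,1)$. By (2), $\min(\delta,1)^2\le\delta\le2\tau$. Therefore
$$\int(g_-)^2d\nu\le12d^2\tau+4\tau\le13d^2\tau.$$
This proves (b). ∎

## 4. The upper bounds

Choose $d\ge2$ bounding the degrees of $f$ and of the constraints. Let $\Lambda$ be a pseudo-expectation of order $r$, and let $\nu$ be the measure (8). Since $f$ is Lipschitz on the box, Theorem 2(a) gives
$$f_{\min}-\Lambda(f)\le d^2\tau\|f\|+\operatorname{Lip}(f)\int\operatorname{dist}(y,S)\,d\nu(y).\tag{11}$$
By Lemma 3(ii), it suffices to bound the integral uniformly in $\Lambda$. In rows A–C, the bound for $\hat e_r$ then follows from $\hat e_r\le e_r$.

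**Row A.** The integral vanishes. This proves (1).

**Rows B and C.** By the Łojasiewicz inequality, Jensen's inequality and Theorem 2(b),
$$\int\operatorname{dist}(y,S)\,d\nu\le C\Big(\sum_{g\in G}\int(g_-)^2d\nu\Big)^{1/(2L)}=O(r^{-1/L}).$$
Row B follows by taking $L=1$.

**Row D.** We use the following result.

**Dense theorem** [3, §§2.1–2.2]. *Let finitely many constraints define a nonempty set and an Archimedean quadratic module, and let the polynomial $p$ be nonnegative on that set. There is $C$ such that, for all large $s$, the polynomial $p+C\log^4s/s^2$ lies in the quadratic module truncated at degree $2s$, and $p+C\log^2s/s^2$ lies in the preordering truncated at degree $2s$.*

Fix $k$. The set
$$Z=\{(y,t):y\in[-1,1]^{I_k},\ t=\operatorname{dist}(y,S_k)^2\}$$
is compact and semialgebraic. By the finiteness theorem [4, Thm. 2.7.2], it is a finite union of nonempty sets $Z_j$, each defined by finitely many weak polynomial inequalities. Include a redundant ball constraint in each description.

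The polynomial $|x-y|^2-t$ is nonnegative on $S_k\times Z_j$. Apply the dense theorem to each of these finitely many systems, and substitute a point $(y,t)\in Z_j$ into the certificate. The constraints of $Z_j$ become nonnegative numbers. So, with $\eta_s=C\log^4s/s^2$ independent of $y$,
$$g_y(x):=|x-y|^2-\operatorname{dist}(y,S_k)^2+\eta_s\in Q_k(s)\qquad\text{for all }y\in[-1,1]^{I_k}.$$

The norms $\|g_y\|$ are bounded by a constant $C'$. Applying (7) to $g_y/C'$ gives
$$\operatorname{dist}(y,S_k)^2\,q_{I_k}(y)\le\Lambda_y(|x-y|^2)+(\eta_s+C'\delta)\,q_{I_k}(y).$$
Integrate, using (10) with $p=x_i$ for each $i\in I_k$:
$$\int\operatorname{dist}(y_{I_k},S_k)^2d\nu\le6w\tau+\eta_s+C'\delta=O(\log^4r/r^2).$$
The definition of $\kappa$ and Jensen's inequality now bound the integral in (11) by $O((\log^2r/r)^{1/\kappa})$.

For $\hat e_r$, run the same argument with the products of constraints as generators. The preordering part of the dense theorem allows $\eta_s=C\log^2s/s^2$, which gives $O((\log r/r)^{1/\kappa})$. ∎

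## 5. The lower bounds in rows A, B and C

The next lemma is classical and goes back to Bernstein. We include a proof.

**Lemma 5.** Let $\varphi(y)=|y|^\alpha$ with $0<\alpha\le1$, or let $\varphi(y)=(y_+)^2$ and $\alpha=2$. There is $c>0$ such that $\max_{[-1,1]}|\varphi-h|\ge cm^{-\alpha}$ for every $m\ge1$ and every polynomial $h$ of degree at most $m$.

*Proof.* Let $\varepsilon=\max|\varphi-h|$. We may assume $\varepsilon\le m^{-\alpha}$. Jackson's theorem gives polynomials $P_j$ of degree at most $2^j$ with $\max|\varphi-P_j|\le C2^{-j\alpha}$. Choose $i$ with $2^i\le m<2^{i+1}$ and write
$$h=P_0+\sum_{j<i}(P_{j+1}-P_j)+(h-P_i).$$
Bernstein's inequality gives $|P'''|\le C(\deg P)^3\max_{[-1,1]}|P|$ on $[-\frac12,\frac12]$. Applying it to each term yields $|h'''|\le C'm^{3-\alpha}$ there.

Let $t=\theta/m$ with $0<\theta\le1/4$, and put $\Delta\psi=\psi(2t)-3\psi(t)+3\psi(0)-\psi(-t)$. Then
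$$|\Delta\varphi|\ge t^\alpha,\qquad |\Delta h|\le C't^3m^{3-\alpha},\qquad|\Delta(\varphi-h)|\le8\varepsilon.$$
Thus $8\varepsilon\ge(\theta^\alpha-C'\theta^3)m^{-\alpha}$. Fix $\theta$ small. ∎

**Lemma 6.** Suppose there are two cliques, sharing one variable $y$. Let $f=f_1+f_2$ with $f_k\in\mathbb R[x_{I_k}]$ and $f_{\min}=0$. Let $\varphi,\alpha$ be as in Lemma 5. Suppose that above each $y\in[-1,1]$ there is a point of $S_1$ with $f_1=\varphi(y)$ and a point of $S_2$ with $f_2=-\varphi(y)$. Then $e_r\ge\hat e_r\ge cr^{-\alpha}$ for large $r$.

*Proof.* Suppose $f+\varepsilon=p_1+p_2$, where $p_k\in\mathbb R[x_{I_k}]_{\le2r}$ is nonnegative on $S_k$. The polynomial
$$h=f_1-p_1=p_2-f_2-\varepsilon$$
depends only on $y$, and has degree at most $2r$ for large $r$. Evaluating at the given points gives $\varphi-\varepsilon\le h\le\varphi$ on $[-1,1]$. Apply Lemma 5. ∎

The proof uses only that $p_k\ge0$ on $S_k$. So no stronger local certificate of degree $2r$ can improve rows A–C.

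**Example A.** Take cliques $\{x,y\}$ and $\{y,z\}$, with $G_1=\{x(1-x),1-y^2\}$ and $G_2=\{1-y^2,z(1-z)\}$. This is the standard box after affine changes of $x$ and $z$. Let
$$f_1=(x+y)^2,\qquad f_2=z^2-2yz.$$
Then $f=(x+y-z)^2+2xz$, so $f_{\min}=0$. The choices $x=y_-$ and $z=y_+$ give $f_1=(y_+)^2=-f_2$. Hence $\hat e_r\ge cr^{-2}$.

**Example B.** With the same cliques, let $f_1=x$, $f_2=yz$, and
$$G_1=\{x-y,\ x+y,\ 1-x,\ 3-x^2-y^2\},\qquad G_2=\{1-z^2,\ 3-y^2-z^2\}.$$
The set $S=\{|y|\le x\le1,\ |z|\le1\}$ is a triangular prism. The ball constraints are never active, LICQ holds, and $f_{\min}=0$. The choices $x=|y|$ and $z=-\operatorname{sign}y$ give $f_1=|y|=-f_2$. Hence $\hat e_r\ge c/r$.

**Example C.** Fix an integer $L\ge1$. Take cliques $\{x,u,y\}$ and $\{y,v,z\}$, with constraints
$$u^2=1,\quad y=ux^L,\quad x(1-x)\ge0,\quad x^2+u^2+y^2\le4;$$
$$v^2=1,\quad y=vz^L,\quad z(1-z)\ge0,\quad y^2+v^2+z^2\le4.$$
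Each equation stands for two inequalities. Let $f_1=x$ and $f_2=-z$. We have $x=|y|^{1/L}$ on $S_1$ and $z=|y|^{1/L}$ on $S_2$. So $f=0$ on $S$, and Lemma 6 gives $\hat e_r\ge cr^{-1/L}$.

We check that $L$ is a Łojasiewicz exponent. Take a point in a fixed compact set that violates the constraints by at most $\eta$. Each clique separately satisfies LICQ. So the two projections of the point are within $O(\eta)$ of points $(x',u',y')\in S_1$ and $(y'',v',z')\in S_2$, and $|y'-y''|=O(\eta)$.

* If $u'=v'$, then $|x'-z'|^L\le|y'-y''|$. Use the point $(x',u',y',u',x')\in S$.
* If $u'\ne v'$, then $x'^L+z'^L=|y'-y''|$. Use the point $(0,u',0,v',0)\in S$.

In both cases the distance to $S$ is $O(\eta^{1/L})$.

**Remark.** In Example C, $w=3$ and each clique on its own has Łojasiewicz exponent $1$, while $L$ is arbitrary. So no positive convergence exponent can depend only on $w$ and the exponents of the individual cliques. The general Putinar bound in the arXiv version of [7] is stated in those terms. It therefore needs an additional hypothesis on how the sets $S_k$ meet.

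## 6. The lower bounds in row D

Fix integers $\kappa,N\ge1$. Take cliques $\{a,b,u,v\}$ and $\{u,v,z\}$, each with all its box constraints $1-x_i^2$. Add
$$a,\quad b,\quad g_*=uv\big(ab+(uv)^{2N}\big)\qquad\text{to }G_1,$$
$$z,\quad z(u-z^\kappa),\quad z(-v-z^\kappa)\qquad\text{to }G_2.$$
Let $f=-z$. Then
$$S_1=[0,1]^2\times\big([0,1]^2\cup[-1,0]^2\big).$$
The set $S_2$ consists of the points of the box with $z=0$, or with $z>0$ and $z^\kappa\le\min(u,-v)$. Since $\min(u,-v)\le0$ on $S_1$, we have $S=S_1\times\{0\}$ and $f_{\min}=0$.

Suppose both projections of a point are within $\eta$ of the sets $S_k$. The nearest point $(u',v',z')\in S_2$ then has $\min(u',-v')\le2\eta$, so $z'\le(2\eta)^{1/\kappa}$. The distance to $S$ is thus at most $2\eta+(2\eta)^{1/\kappa}$. Hence $\kappa$ is an overlap exponent.

We will place half the mass of a pseudo-expectation above the infeasible point $(u,v)=(\theta,-\theta)$. The other half is the uniform probability measure $\mu$ on $S_1$, with $z=0$.

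### 6.1 Two estimates

Let $p(a,b,u,v)$ have degree at most $r$, where $r\ge2$, and put $M=\max_{S_1}|p|$.

First, there is a constant $C_0$, independent of $N$, such that
$$\int gp^2d\mu\ge r^{-C_0}M^2\tag{12}$$
for every product $g$ of distinct elements of $G_1$, including $g=1$.

To see this, let $W=\prod_{x\in\{a,b,u,v\}}x^2(1-x^2)$. Each of the seven constraints is at least $W$ on $S_1$, so $g\ge W^7$. By Markov's inequality, the partial derivatives of $p$ are bounded by $2r^2M$ on $S_1$. Hence $|p|\ge M/2$ on some subcube of $S_1$ of side $1/(16r^2)$. On the concentric cube of half that side, $W\ge(64r^2)^{-12}$. Integrating over this cube proves (12).

Second, let $0<\theta\le1/4$ and $P(a,b)=p(a,b,\theta,-\theta)=\sum_\alpha P_\alpha a^{\alpha_1}b^{\alpha_2}$. Then
$$|P_\alpha|\le(2r^2)^{|\alpha|}e^{3r\theta}M.\tag{13}$$

Indeed, fix $a,b\in[0,1]$. The polynomial $t\mapsto p(a,b,t+\theta,t-\theta)$ is bounded by $M$ for $\theta\le|t|\le1/2$. Its even part is a polynomial in $t^2$ of degree at most $r/2$, bounded by $M$ on $[\theta^2,1/4]$. Chebyshev's extremal inequality at $t=0$ gives
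$$|P(a,b)|\le M\Big(\frac{1+2\theta}{1-2\theta}\Big)^{r/2}\le e^{3r\theta}M.$$
Iterating Markov's inequality on $[0,1]^2$ gives (13).

Now let $\Phi$ be a linear functional on $\mathbb R[a,b]$ with $\Phi(1)=1$, and define
$$\Lambda(h)=\tfrac12\int h(a,b,u,v,0)\,d\mu+\tfrac12\Phi\big(h(a,b,\theta,-\theta,\theta^{1/\kappa})\big).$$
On $\mathbb R[u,v,z]$, this is integration against a probability measure on $S_2$. Also $\Lambda(f)=-\frac12\theta^{1/\kappa}$. If $\Lambda$ is nonnegative on the order-$r$ cone of the first clique, applying it to a certificate shows that the error is at least $\frac12\theta^{1/\kappa}$.

Write $\bar g=g(a,b,\theta,-\theta)$. By (12), it suffices to prove
$$\Phi(\bar gP^2)\ge-r^{-C_0}M^2\tag{14}$$
for every $p$ as above and every generator $g$ of that cone, including $1$.

### 6.2 The Schmüdgen hierarchy

Let $\theta=\log r/r$, and let $\Phi$ be evaluation at $(0,0)$. There $\bar g_*=-\theta^{4N+2}$, and the other constraints take values in $[0,1]$. By (13), every product $g$ satisfies
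$$\Phi(\bar gP^2)\ge-\theta^{4N+2}r^6M^2.$$
Fix $N$ with $4N+2>C_0+6$. Then (14) holds for large $r$, so $\hat e_r\ge\frac12(\log r/r)^{1/\kappa}$.

### 6.3 The Putinar hierarchy

Take $N=2$ and $r$ large. With natural logarithms, set
$$\theta=\frac{\log^2r}{360\,r},\qquad\rho=\theta^4,\qquad m=\Big\lfloor\frac{\log r}{30}\Big\rfloor.$$
Then $\bar g_*=\theta^2(-ab-\rho^2)$. Since $16^m\le r^{1/10}$, for large $r$ we have
$$\rho^2\,16^{8m+4}\le\tfrac12,\qquad 2r^2\rho\,16^{2m+2}\le\tfrac1r.\tag{15}$$
Define
$$\Phi(a^ib^j)=\begin{cases}(-1)^{ij}\rho^{i+j}16^{i^2+j^2},&i+j\le2m+2,\\0,&\text{otherwise.}\end{cases}$$
Let $\tilde P$ be the part of $P$ of degree at most $m$.

*The low-degree part is nonnegative.* Write $|\cdot|_2$ for the Euclidean norm of a multi-index. For $|\gamma|\le2$, put
$$\xi_\alpha=P_\alpha\,\rho^{|\alpha|+|\gamma|/2}\,16^{|2\alpha+\gamma|_2^2/2},\qquad D_\gamma=\sum_{|\alpha|\le m}\xi_\alpha^2.$$
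By the parallelogram law,
$$\Phi(a^{\gamma_1}b^{\gamma_2}\tilde P^2)=\sum_{|\alpha|,|\beta|\le m}\pm\,\xi_\alpha\xi_\beta\,16^{-|\alpha-\beta|_2^2},$$
and all diagonal signs equal $(-1)^{\gamma_1\gamma_2}$. Since $\sum_{j\in\mathbb Z^2\setminus\{0\}}16^{-|j|_2^2}<1/3$, diagonal dominance gives
$$\tfrac23D_\gamma\le(-1)^{\gamma_1\gamma_2}\,\Phi(a^{\gamma_1}b^{\gamma_2}\tilde P^2)\le\tfrac43D_\gamma.\tag{16}$$
From the definition, $D_{(1,1)}\ge256\rho^2D_{(0,0)}$. By (15), both $D_{(2,0)}$ and $D_{(0,2)}$ are at most $\frac12D_{(0,0)}$. So (16) gives $\Phi(h\tilde P^2)\ge0$ for each
$$h\in\{1,\ a,\ b,\ -ab-\rho^2,\ 1-a^2,\ 1-b^2\}.$$
For $g\in G_1\cup\{1\}$, the polynomial $\bar g$ is a positive multiple of one of these. Hence $\Phi(\bar g\tilde P^2)\ge0$.

*The remainder is negligible.* Each $\bar g$ has at most two monomials, with coefficients of modulus at most $1$. Expand $\Phi(\bar g(P^2-\tilde P^2))$ over these monomials and the pairs $(\alpha,\beta)$. At most $2(2m+3)^4$ terms are nonzero. Each comes from a monomial of degree $j$ with $m<j\le2m+2$. By (13) and (15), its modulus is at most
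$$\big(2r^2\rho\,16^{2m+2}\big)^je^{6r\theta}M^2\le r^{-(m+1)}e^{6r\theta}M^2\le e^{-(\log^2r)/60}M^2.$$
Therefore
$$\Phi(\bar gP^2)\ge-2(2m+3)^4e^{-(\log^2r)/60}M^2,$$
which implies (14) for large $r$. We conclude that
$$e_r\ge\frac12\Big(\frac{\log^2r}{360\,r}\Big)^{1/\kappa}.$$
This completes the proof of Theorem 1. ∎
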